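\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nut}{\nu_{\rm turb}}
\newcommand{\at}{a_{\rm turb}}
\newcommand{\At}{A_{\rm turb}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent{\sl #1}}

\begin{document}
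\title{\bf Generalized Kelvin-Voigt flows near a wall:\\ the sharp condition for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D Navier-Stokes equations with the Kelvin-Voigt term $-\alpha\nabla\cdot(\ell Dv_t)$ in a bounded Lipschitz domain. The mixing length $\ell$ is comparable to $\rho\,h(\rho)$, where $\rho$ is the distance to the wall and $h$ is non-decreasing and doubling. Amrouche, Berselli, Lewandowski and Nguyen proved well-posedness for $h=1$ and regular data. We show that the problem is well posed in the energy class if and only if $\int_0^1h(r)\,dr/r=\infty$. When the integral diverges, weak solutions are unique and satisfy the energy equality, and regular data give global regular solutions. When it converges, a controllability lemma yields two solutions starting from rest under the same force in $L^2_tH^{-1}_x$. In particular, uniqueness holds for $\ell\simeq\rho^\beta$ exactly when $\beta\le1$, and it fails for the Van Driest law.
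\end{abstract}

\section{Introduction}
This paper determines how fast the mixing length $\ell$ may vanish at a solid wall before uniqueness is lost in the generalized Navier-Stokes-Voigt system
\begin{equation}\label{eq:NSV}
\left\{\begin{aligned}
v_t-\alpha\nabla\cdot(\ell Dv_t)+(v\cdot\nabla)v-\nu\Delta v-\nabla\cdot(\nut Dv)+\nabla p&=f&&\text{in }(0,T)\times\Om,\\
\nabla\cdot v&=0&&\text{in }(0,T)\times\Om,\\
v&=0&&\text{on }(0,T)\times\Gamma,\\
v(0)&=v_0&&\text{in }\Om.
\end{aligned}\right.
\end{equation}
The notation is as follows:
\begin{itemize}
\item $\Om\subset\R^3$ is a bounded Lipschitz domain, $\Gamma=\partial\Om$ and $\rho(x)=d(x,\Gamma)$;
\item $v$ and $p$ are the mean velocity and pressure, and $Dv=\frac12(\nabla v+\nabla v^T)$;
\item $\alpha$, $\nu$ and $T$ are positive constants, and $f$ is the external force;
\item $\ell=\ell(x)$ is bounded and measurable, and $\nut=\nut(t,x)\ge0$ is a given eddy viscosity, possibly zero.
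\end{itemize}

For constant $\ell$ and $\nut=0$ these are the Navier-Stokes-Voigt equations, whose well-posedness goes back to Oskolkov~\cite{Osk}. System~\eqref{eq:NSV} was derived as a turbulence model by Amrouche, Berselli, Lewandowski and Nguyen~\cite{ABLN}. Their main theorem concerns $\ell\simeq\rho$. For $v_0\in H^1_0$ and $f\in L^2_tH^{-1/2}_x$, it gives a unique \emph{regular-weak} solution, that is, one in $L^\infty_tH^1_x\cap W^{1,2}_tH^{1/2}_x$. The proof uses the fact that the energy then controls the critical norm $H^{1/2}$. Later uniqueness results for related models also stay at or above the critical level. Rotational versions are treated in~\cite{BLN} with a weight comparable to $\rho$, and in~\cite{PS} with a weight bounded from below. Fractional Voigt terms which control $H^{1/2}$ are treated in~\cite{BLS}. We know of no uniqueness or non-uniqueness result for~\eqref{eq:NSV} when $\ell$ vanishes faster than $\rho$.

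We consider wall laws $\ell\simeq\rho\,h(\rho)$, with $h$ non-decreasing and doubling. Our main result is that~\eqref{eq:NSV} is well posed in the energy class \emph{if and only if}
\begin{equation}\label{eq:Dini}
\int_0^1\frac{h(r)}r\,dr=\infty .
\end{equation}
Under~\eqref{eq:Dini}, every initial velocity of finite energy and every $f\in L^2_tH^{-1}_x$ give a unique weak solution, which satisfies the energy equality (Theorem~\ref{thm:weak}). Regular data give a global regular solution (Theorem~\ref{thm:reg}). These statements contain the main theorem of~\cite{ABLN}, and they cover supercritical laws such as $\ell=\rho/\log(e+1/\rho)$. If~\eqref{eq:Dini} fails, there are arbitrarily small forces in $L^2_tH^{-1}_x$ for which two different solutions start from rest, and both satisfy the energy equality (Theorem~\ref{thm:non}). No smoothness of $\ell$ is needed in either direction.

The positive results use an Osgood argument over dyadic scales, in the spirit of the uniqueness theorems of Yudovich~\cite{Yud} and Vishik~\cite{Vis} for the Euler equations. Condition~\eqref{eq:Dini} is the analogue of the condition for slightly supercritical hyperdissipation found by Tao~\cite{Tao} and Barbato, Morandin and Romito~\cite{BMR}. Here the role of the frequency is played by the inverse distance to the wall.

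The negative result is a counterpart of the theorem of Albritton, Bru\'e and Colombo~\cite{ABC} on the forced Navier-Stokes equations. We reduce it to a linear problem by Golovkin's trick~\cite{Gol}, which was revived in~\cite{DM}; see also~\cite{MS}. The works~\cite{ABC,DM,MS} rely on an unstable self-similar vortex, but~\eqref{eq:NSV} has no scaling symmetry. Instead, we regard the background flow as a control and prove that the linearized equation is approximately controllable (Lemma~\ref{lem:control}). This lets us carry a perturbation from the wall into the fluid while amplifying it. The use of Lie brackets comes from geometric control theory, see Agrachev and Sarychev~\cite{AS}. The bracket we compute is a form of the anisotropic kinetic alpha effect of Frisch, She and Sulem~\cite{FSS}.

\bigskip
\textbf{Plan of the paper.} Section~\ref{sec:laws} states the assumptions and explains where~\eqref{eq:Dini} comes from. Section~\ref{sec:setting} contains the functional setting and the estimate of the convective term. Well-posedness is proved in Section~\ref{sec:well}, and non-uniqueness in Section~\ref{sec:non}.

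\section{Wall laws for the mixing length}\label{sec:laws}
\subsection{Assumptions and examples}
We fix a non-decreasing function $h:(0,\infty)\to(0,\infty)$ with $h(2r)\le C_h\,h(r)$ for all $r>0$, and we set $\lambda(r)=r\,h(r)$. Throughout the paper, $\ell$ and $\nut$ are measurable and satisfy
\begin{equation}\label{eq:lower}
c\,\lambda(\rho)\le\ell\le C,\qquad 0\le\nut\le C\sqrt\ell .
\end{equation}
The second condition allows $\nut=0$, as well as the truncated law $\nut=\ell\min(\sqrt{|k|},N)$ of~\cite{ABLN} for any given $k$. In Section~\ref{sec:non} we also assume
\begin{equation}\label{eq:upper}
\ell\le C\lambda(\rho).
\end{equation}
Here are three examples.
\begin{itemize}
\item For $\ell\simeq\rho^\beta$ with $\beta\ge1$, condition~\eqref{eq:Dini} holds only if $\beta=1$. The case $0\le\beta<1$ satisfies~\eqref{eq:lower} with $h=1$.
\item For $\ell\simeq\rho\,[\log(e+1/\rho)]^{-\gamma}$ with $\gamma\ge0$, condition~\eqref{eq:Dini} holds exactly when $\gamma\le1$.
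\item The Van Driest law~\cite{VD} is $\ell=\kappa\rho(1-e^{-\rho/A})$. It is listed in~\cite{ABLN} among the laws with $\ell\simeq\rho$, but it vanishes to second order at the wall, and~\eqref{eq:Dini} fails.
\end{itemize}

\subsection{Cost of one scale}
The following heuristic is not used in the proofs. Consider an eddy of size $r$ at distance $r$ from the wall, and suppose $\lambda(r)\ge r^2$. Its inertia comes from the Voigt term, and its viscous lifetime is about $\lambda(r)$. To compete with viscosity it needs a velocity of order $1/r$, and it then dissipates an energy of order $\lambda(r)/r=h(r)$. A perturbation born at the wall must cross all dyadic scales, at a total cost $\sum_jh(2^{-j})$. This sum is infinite precisely under~\eqref{eq:Dini}.

\section{Functional setting and estimates}\label{sec:setting}
\subsection{Framework and preliminaries}
Let $\cV=\cV(\Om)$ be the space of smooth divergence-free fields with compact support in $\Om$. It is dense in $V=\{u\in H^1_0(\Om)^3:\nabla\cdot u=0\}$. With $(\cdot,\cdot)$ the $L^2$ product, we set
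\begin{align*}
m(u,\vp)&=(u,\vp)+\alpha(\ell Du,D\vp),& a(u,\vp)&=\nu(\nabla u,\nabla\vp),\\
b(u,z,\vp)&=\int_\Om(u\otimes z):D\vp,& \at(u,\vp)&=(\nut Du,D\vp).
\end{align*}
The form $b$ is symmetric in $(u,z)$, and $b(u,u,u)=0$ for $u\in V$. We write $\|u\|_V^2=a(u,u)$ and $\|u\|_W^2=m(u,u)$. The energy space $W$ is the closure of $V$ in $\{u\in L^2:\sqrt\ell Du\in L^2\}$.

We identify $W$ with its dual \emph{through $m$}, so that $V\subset W=W'\subset V'$. The form $a$ defines a self-adjoint operator $A\ge c>0$ on $W$, with $D(A^{1/2})=V$. The forms $\at(u,\cdot)$ and $b(u,z,\cdot)$ define elements $\At u$ and $\cB(u,z)$ of $V'$. By~\eqref{eq:lower},
\begin{equation}\label{eq:basic}
\|\At u\|_{V'}\le C\|u\|_W,\qquad\|\At u\|_W\le C\|u\|_V,\qquad\|\cB(u,z)\|_{V'}\le C\|u\|_{L^4}\|z\|_{L^4}.
\end{equation}

\begin{definition}
Let $v_0\in W$ and $f\in L^2(0,T;V')$. A \emph{weak solution} of~\eqref{eq:NSV} is a field $v\in L^\infty(0,T;W)\cap L^2(0,T;V)$ with $v_t\in L^1(0,T;V')$, such that $v(0)=v_0$ and
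\begin{equation}\label{eq:abs}
v_t+Av+\At v=\cB(v,v)+f .
\end{equation}
\end{definition}
No energy inequality is required. A weak solution is weakly continuous with values in $W$.

We use the following classical facts. On a bounded Lipschitz domain, Korn's inequality $\|u\|_{H^1}\le C(\|Du\|_{L^2}+\|u\|_{L^2})$ holds, and so does Hardy's inequality $\|u/\rho\|_{L^2}\le C\|\nabla u\|_{L^2}$ for $u\in H^1_0$. Every $g\in L^2$ with zero mean is the divergence of some $u\in H^1_0$ with $\|\nabla u\|_{L^2}\le C\|g\|_{L^2}$, and $C$ is invariant under dilations (Bogovskii's lemma, \cite[Section III.3]{Gal}). From linear parabolic theory~\cite{LM}, if $u_0\in V$ and $F\in L^2(0,T;W)$, the solution of $u_t+Au=F$, $u(0)=u_0$, satisfies
\begin{equation}\label{eq:maxreg}
u\in C([0,T];V),\qquad u_t,\,Au\in L^2(0,T;W),\qquad\sup_t\|u\|_V\le\|u_0\|_V+\|F\|_{L^2(0,T;W)} .
\end{equation}

Let $\Om_r=\{x\in\Om:\rho(x)>r\}$.

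\begin{lemma}\label{lem:korn}
For all $z\in W$ and $0<r\le1$,
\[
\|\nabla z\|_{L^2(\Om_r)}+\|z\|_{L^6(\Om_r)}\le C\lambda(r)^{-1/2}\|z\|_W .
\]
\end{lemma}
\begin{proof}
Cover $\Om$ by finitely many Lipschitz domains $O_i\subset\Om$. Each is either a ball with closure in $\Om$, in which case we put $e_i=0$, or a thin strip above the graph in a boundary chart, in which case $e_i$ is the vertical vector of the chart. For small fixed $\delta,\delta'>0$ and all $r\le1$,
\[
\Om_r\subset\bigcup_i\,(O_i+\delta re_i)\subset\Om_{\delta'r}.
\]
Apply the Korn and Sobolev inequalities on each translate; their constants do not depend on $r$. On $\Om_{\delta'r}$ we have $\ell\ge c\lambda(\delta'r)\ge c'\lambda(r)$ by doubling. Since $\lambda(r)\le\lambda(1)$, the result follows.
\end{proof}

\subsection{Estimate of the convective term}
For integers $j\ge0$ we put
\[
h_j=h(2^{-j}),\qquad\tau_j=2^{-j}h_j,\qquad R_j=(1+\tau_jA)^{-1}.
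\]
Then $\tau_j/(2C_h)\le\tau_{j+1}\le\tau_j/2$, and~\eqref{eq:Dini} is equivalent to $\sum_jh_j=\infty$. The operator $R_j$ extends to a bounded map from $V'$ to $V$. We measure energy and dissipation at scale $2^{-j}$ by
\begin{gather*}
|\vp|_j^2=\|\vp\|_W^2+\tau_j\|\vp\|_V^2,\\
q_j(z)=a(z,R_jz)=\|R_jz\|_V^2+\tau_j^{-1}\|z-R_jz\|_W^2 .
\end{gather*}
The last identity, and the relations $q_j(z)\le\|z\|_V^2$ and $|R_jz|_j^2=m(z,R_jz)\le\|z\|_W^2$, follow from the spectral theorem.

\begin{lemma}\label{lem:tri}
For all $u,z,\vp\in V$ and $j\ge0$,
\begin{equation}\label{eq:tri}
|b(u,z,\vp)|\le Ch_j^{-1/2}\|u\|_V\,|\vp|_j\sum_{k\ge j}2^{-(k-j)/2}q_k(z)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:tri2}
\|(1+\tau_jA)^{-1/2}\cB(u,z)\|_W\le Ch_j^{-1/2}\|u\|_V\|z\|_V .
\end{equation}
\end{lemma}
\begin{proof}
Split $\Om$ into $S_j=\Om_{2^{-j}}$ and the layers $S_k=\{2^{-k}<\rho\le2^{1-k}\}$, $k>j$. On each of them we use H\"older's inequality:
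\[
\int_{S_k}|u|\,|z|\,|D\vp|\le\|\rho^{-1/2}u\|_{L^3(\Om)}\|z\|_{L^6(S_k)}\|\rho^{1/2}D\vp\|_{L^2(S_k)} .
\]
The first factor is at most $\|u/\rho\|_{L^2}^{1/2}\|u\|_{L^6}^{1/2}\le C\|u\|_V$. For the second, write $z=R_kz+(z-R_kz)$. The Sobolev inequality for the first part and Lemma~\ref{lem:korn} for the other give $\|z\|_{L^6(S_k)}\le Cq_k(z)^{1/2}$.

On $S_j$ we have $\ell\ge c\,h_j\rho$, so the third factor is at most $Ch_j^{-1/2}\|\vp\|_W$. For $k>j$ it is at most
\[
C2^{-k/2}\|\vp\|_V\le C2^{-k/2}\tau_j^{-1/2}|\vp|_j=C2^{-(k-j)/2}h_j^{-1/2}|\vp|_j .
\]
Summing gives~\eqref{eq:tri}. Estimate~\eqref{eq:tri2} follows by duality, because $|\vp|_j=\|(1+\tau_jA)^{1/2}\vp\|_W$.
\end{proof}

\section{Well-posedness in the energy class}\label{sec:well}
\subsection{Existence and uniqueness of weak solutions}

\begin{theorem}\label{thm:weak}
Assume~\eqref{eq:lower} and~\eqref{eq:Dini}. For every $v_0\in W$ and $f\in L^2(0,T;V')$, problem~\eqref{eq:NSV} has exactly one weak solution. It belongs to $C([0,T];W)$ and satisfies, for all $t\in[0,T]$,
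\begin{equation}\label{eq:energy}
\frac12\|v(t)\|_W^2+\int_0^t\big(\|v\|_V^2+\at(v,v)\big)\,ds=\frac12\|v_0\|_W^2+\int_0^t\langle f,v\rangle\,ds .
\end{equation}
The map $(v_0,f)\mapsto v$ is continuous with values in $C([0,T];W)\cap L^2(0,T;V)$.
\end{theorem}

\begin{proof}
We prove in turn existence, uniqueness, the energy equality and continuous dependence.

\step{Step 1. Existence.} Take a linearly independent sequence $(\psi_i)\subset\cV$ with dense span in $V$. Let $v^n$ be the Galerkin approximations, with the $W$-orthogonal projections of $v_0$ as initial data. They satisfy the energy equality, so they are global and bounded in $L^\infty(0,T;W)\cap L^2(0,T;V)$. For each $i$, the functions $m(v^n,\psi_i)$ are bounded in $W^{1,2}(0,T)$. Along a subsequence we therefore have $v^n\wk v$ in $L^2(0,T;V)$, and $v^n(t_n)\wk v(t)$ in $W$ whenever $t_n\to t$. By Lemma~\ref{lem:korn} and Rellich's theorem, $v^n(t)\to v(t)$ in $L^2_{\rm loc}(\Om)$ for every $t$. We can thus pass to the limit in the equation tested with $\psi_i$. By density and~\eqref{eq:basic}, $v$ is a weak solution.

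\step{Step 2. Uniqueness.} Let $v_1,v_2$ be weak solutions with the same data. Put $w=v_1-v_2$, $u=v_1+v_2$, $y_j=|R_jw|_j^2$ and $q_j=q_j(w)$. Since $R_jw\in W^{1,1}(0,T;V)$, we may test the equation for $w$ with it:
\[
\tfrac12y_j'+q_j=b(u,w,R_jw)-\at(w,R_jw).
\]
We have $\|w\|_W\le y_j^{1/2}+(\tau_jq_j)^{1/2}$ and $\|R_jw\|_V\le q_j^{1/2}$. Hence, by~\eqref{eq:basic}, there is $j_0$ such that $|\at(w,R_jw)|\le\frac14q_j+Cy_j$ for $j\ge j_0$. Lemma~\ref{lem:tri} and Young's inequality give, for any $\eps>0$,
\begin{equation}\label{eq:yj}
\tfrac12y_j'+\tfrac34q_j\le C_\eps\,h_j^{-1}(1+\|u\|_V^2)\,y_j+\eps\sum_{k\ge j}2^{-(k-j)/2}q_k .
\end{equation}
Multiply by $2^{-j/4}$ and sum over $j_0\le j\le J$. Exchanging the sums, we find
\[
\sum_{j=j_0}^J2^{-j/4}\sum_{k\ge j}2^{-(k-j)/2}q_k\le C\sum_{k=j_0}^J2^{-k/4}q_k+C2^{-J/4}\|w\|_V^2 .
\]
For $\eps$ small, the first term is absorbed by the left-hand side of~\eqref{eq:yj}. Since $h_J\le h_j\le h_0$, the quantity $Z_J=\sum_{j=j_0}^J2^{(J-j)/4}y_j$ satisfies
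\[
Z_J'\le\frac{g}{h_J}(Z_J+1),\qquad g=C\big(1+\|v_1\|_V^2+\|v_2\|_V^2\big)\in L^1(0,T),
\]
where $C$ does not depend on $J$. Also $Z_{J-1}\le2^{-1/4}Z_J$. Define $\eps_0>0$ by $2e^{\eps_0}-1=2^{1/4}$. By Gronwall's lemma, for $J>j_0$ and $s\le t$,
\begin{equation}\label{eq:step}
Z_J(s)\le1\quad\text{and}\quad\int_s^tg\le\eps_0h_J\qquad\Longrightarrow\qquad Z_{J-1}(t)\le1 .
\end{equation}

Fix $t\le T$ and $J_1\ge j_0$. By~\eqref{eq:Dini} there is $J_2$ with $\eps_0\sum_{J_1<J\le J_2}h_J\ge\int_0^Tg$. We can then split $[0,t]$ into consecutive intervals, indexed by $J=J_2,J_2-1,\dots,J_1+1$, on which the integral of $g$ is at most $\eps_0h_J$. Starting from $Z_{J_2}(0)=0$ and applying~\eqref{eq:step} repeatedly, we get $Z_{J_1}(t)\le1$. Thus $y_{j_0}(t)\le2^{(j_0-J_1)/4}$. Letting $J_1\to\infty$ gives $R_{j_0}w(t)=0$, so $w(t)=0$.

\step{Step 3. Energy equality.} Let $\vp_j=R_jv$ and $z_j=v-\vp_j$. Testing~\eqref{eq:abs} with $\vp_j$ gives
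\[
\Big[\tfrac12m(v,\vp_j)\Big]_0^t+\int_0^t(a+\at)(v,\vp_j)=\int_0^t\langle f,\vp_j\rangle+\int_0^tb(v,v,\vp_j).
\]
As $j\to\infty$, $\vp_j\to v$ in $L^2(0,T;V)$, and $\vp_j(t)\to v(t)$ in $W$ for every $t$. It remains to show that the last term tends to zero along a subsequence. Because $b(\vp_j,\vp_j,\vp_j)=0$, we have $b(v,v,\vp_j)=b(v+\vp_j,z_j,\vp_j)$. Lemma~\ref{lem:tri} and $|\vp_j|_j\le\|v\|_W$ yield
\[
\int_0^T|b(v,v,\vp_j)|\le Ch_j^{-1/2}\delta_j,\qquad\delta_j=\sum_{n\ge0}2^{-n/2}\Big(\int_0^Tq_{j+n}(z_j)\Big)^{1/2}.
\]
For $\mu>0$ and $n\ge0$,
\[
\sum_{j\ge0}\frac{(\tau_j\mu)^2}{(1+\tau_j\mu)^2(1+\tau_{j+n}\mu)}\le C(n+1).
\]
Indeed, the terms with $\tau_j\mu\le1$ and those with $\tau_{j+n}\mu\ge1$ are bounded by geometric series, and at most $n$ terms remain. By the spectral theorem, $\sum_jq_{j+n}(z_j)\le C(n+1)\|v\|_V^2$. Minkowski's inequality then shows that $\sum_j\delta_j^2<\infty$. Since $\sum_jh_j=\infty$, we obtain $\liminf_j\delta_j^2/h_j=0$, and~\eqref{eq:energy} follows. In particular $\|v(t)\|_W$ is continuous, so $v\in C([0,T];W)$.

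\step{Step 4. Continuous dependence.} Let $(v_0^n,f^n)\to(v_0,f)$ in $W\times L^2(0,T;V')$, and let $v^n$, $v$ be the solutions. By the compactness argument of Step~1 and by uniqueness, $v^n\wk v$ in $L^2(0,T;V)$, and $v^n(t_n)\wk v(t)$ in $W$ whenever $t_n\to t$. The right-hand side of~\eqref{eq:energy} for $v^n$ at time $t_n$ converges to that for $v$ at time $t$. Each term on the left is weakly lower semicontinuous, so each converges. Hence $v^n(t_n)\to v(t)$ in $W$. Taking $t_n=T$, we also get $v^n\to v$ in $L^2(0,T;V)$.
\end{proof}

\begin{remark}
If $\ell\ge c\rho$, Theorem~\ref{thm:weak} holds for every bounded $\nut\ge0$. Indeed, letting $j\to\infty$ in~\eqref{eq:tri2} with $h=1$ gives $\|\cB(u,z)\|_W\le C\|u\|_V\|z\|_V$. Then $v_t\in L^2(0,T;V')+L^1(0,T;W)$, so weak solutions are admissible test functions. This gives~\eqref{eq:energy}, and also
\[
\tfrac12\tfrac d{dt}\|w\|_W^2+\|w\|_V^2\le C\|u\|_V\|w\|_V\|w\|_W
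\]
in Step~2. Gronwall's lemma concludes, as in the two-dimensional theorem of Lions and Prodi~\cite{LP}.
\end{remark}

\subsection{Regular-weak solutions}

\begin{theorem}\label{thm:reg}
Assume~\eqref{eq:lower} and~\eqref{eq:Dini}. If $v_0\in V$ and $f\in L^2(0,T;W')$, the weak solution belongs to $C([0,T];V)\cap W^{1,2}(0,T;W)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:basic}, $\At v\in L^2(0,T;W)$. We include this term in $f$ and assume $\nut=0$.

\step{Step 1. Semigroup estimates.} Let $P_j$ be the spectral projector of $A$ on $[0,1/\tau_j]$. We use~\eqref{eq:tri2} and the spectral theorem, for $\|u\|_V,\|z\|_V\le1$. First,
\begin{equation}\label{eq:low}
\|P_j\cB(u,z)\|_W\le Ch_j^{-1/2}.
\end{equation}
Next, $\mu^{1/2}(1+\tau_j\mu)^{1/2}e^{-s\mu}\le C\tau_j^{-1/2}$ for $s>\tau_{j+1}$, and $(\tau_jh_j)^{-1/2}=2^{-j/2}/\tau_j$. Hence
\begin{equation}\label{eq:kernel}
\|e^{-sA}\cB(u,z)\|_V\le\cK(s):=\begin{cases}C\,2^{-j/2}/\tau_j,&\tau_{j+1}<s\le\tau_j,\\ Ce^{-cs},&s>\tau_0.\end{cases}
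\end{equation}
Thus $\cK\in L^1(0,\infty)$ and $\int_0^{\tau_j}\cK\le C2^{-j/2}$. For $s>\tau_j$ and $\mu>1/\tau_j$, the same multiplier is at most $C\tau_j^{-1/2}e^{-s/(2\tau_j)}$. Consequently
\begin{equation}\label{eq:high}
\int_0^\infty\sup_{\|u\|_V,\|z\|_V\le1}\|(1-P_j)e^{-sA}\cB(u,z)\|_V\,ds\le C2^{-j/2}.
\end{equation}

\step{Step 2. Continuity in $V$.} Let $v^L$ solve $v^L_t+Av^L=f$ with $v^L(0)=v_0$. By~\eqref{eq:maxreg} and~\eqref{eq:kernel}, the equation
\begin{equation}\label{eq:mild}
v(t)=v^L(t)+\int_0^te^{-(t-s)A}\cB(v(s),v(s))\,ds
\end{equation}
can be solved by contraction in $C([0,T'];V)$. The time $T'>0$ depends only on a bound for $\|v_0\|_V+\|f\|_{L^2(0,T;W)}$. By uniqueness, this solution is our weak solution. The construction can be restarted at later times. So either $v\in C([0,T];V)$, or $v$ is continuous and unbounded in $V$ on some interval $[0,T^*)$.

Suppose the latter. For large $n$, let $t_n$ be the first time at which $\|v\|_V=2^n$. On $[t_n,t_{n+1}]$ we have $\|v\|_V\le M:=2^{n+1}$. We apply~\eqref{eq:maxreg} on this interval with the force $f+P_j\cB(v,v)$, and we estimate the remaining part of Duhamel's integral by~\eqref{eq:high}. With~\eqref{eq:low}, this gives
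\[
M\le\frac M2+\|f\|_{L^2(0,T;W)}+Ch_j^{-1/2}M\Big(\int_{t_n}^{t_{n+1}}\|v\|_V^2\Big)^{1/2}+C2^{-j/2}M^2 .
\]
Choose $j=2n+n_0$, with $n_0$ fixed so that the last term is at most $M/8$. For large $n$ the norm of $f$ is also at most $M/8$. Therefore
\[
\int_{t_n}^{t_{n+1}}\|v\|_V^2\ge c\,h_{2n+n_0}.
\]
Since $(h_j)$ is monotone with infinite sum, this contradicts $v\in L^2(0,T;V)$.

\step{Step 3. The time derivative.} Extend $v$, $v^L$ and $F=\cB(v,v)$ by zero to $t<0$, and write $\delta_\eta v(t)=v(t)-v(t-\eta)$. From~\eqref{eq:maxreg} and $\|z\|_V^2\le\|z\|_W\|Az\|_W$ we get $\|\delta_\eta v^L\|_{L^2(0,T;V)}\le C\sqrt\eta$ for all $\eta>0$. Since $\delta_\eta F=\cB(v+v(\cdot-\eta),\delta_\eta v)$ and $v$ is bounded in $V$, equation~\eqref{eq:mild} gives
\[
\|\delta_\eta v(t)\|_V\le\|\delta_\eta v^L(t)\|_V+C\int_0^\infty\cK(s)\|\delta_\eta v(t-s)\|_V\,ds .
\]
Multiply by $e^{-\gamma t}$, with $\gamma$ so large that $C\int_0^\infty e^{-\gamma s}\cK\le\frac12$. Young's convolution inequality then yields $\|\delta_\eta v\|_{L^2(0,T;V)}\le C\sqrt\eta$.

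Finally, $u=v-v^L$ satisfies
\[
P_ju_t(t)=P_jF(t)-AP_ju(t)=\int_0^\infty Ae^{-sA}P_j\,\delta_sF(t)\,ds .
\]
By~\eqref{eq:kernel}, the integrand has norm at most $Cs^{-1/2}\cK(s/2)\|\delta_sv(t)\|_V$ in $W$. Hence $\|P_ju_t\|_{L^2(0,T;W)}\le C\|\cK\|_{L^1}$ for all $j$, and $u_t\in L^2(0,T;W)$.
\end{proof}

\begin{remark}
For $\ell\simeq\rho$ it is shown in~\cite[Section 3]{ABLN} that $W\hookrightarrow H^{1/2}$, so that $H^{-1/2}\subset W'$. Theorems~\ref{thm:weak} and~\ref{thm:reg} with $h=1$ therefore contain the existence and uniqueness theorem of~\cite{ABLN}.
\end{remark}

\section{Non-uniqueness for faster degeneracy}\label{sec:non}
In this section we assume~\eqref{eq:lower} and~\eqref{eq:upper}, and that~\eqref{eq:Dini} fails. We look for a flow $U$ for which the linearized equation
\begin{equation}\label{eq:lin}
w_t+Aw+\At w=2\cB(U,w)
\end{equation}
has a non-zero solution with $w(0)=0$. The flow will act successively in a chain of small balls issuing from the wall.

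\subsection{A controllability lemma}
Let $B_r$ be the ball of radius $r$ centred at the origin, and let
\[
X=\{u\in H^1(B_3)^3:\nabla\cdot u=0\},\qquad b_0(U,u,z)=\int_{B_3}(U\otimes u):Dz .
\]
Let $\cR=\{z\in X:Dz=0\}$ be the space of rigid motions. We give $X$ an \emph{arbitrary} scalar product $\langle\cdot,\cdot\rangle_X$ whose norm is equivalent to that of $H^1$. Adjoints and orthogonal complements refer to this product. For $U\in\cV(B_3)$, define $K_U:X\to X$ by
\[
\langle K_Uu,z\rangle_X=b_0(U,u,z).
\]
This operator is compact, its norm is at most $C\|U\|_{L^\infty}$, and its range lies in $\cR^\perp$. Let $\cG$ be the group of all finite products of operators $e^{K_U}$.

\begin{lemma}\label{lem:control}
For every $u_0\in X\setminus\{0\}$, the orbit $\cG u_0$ is dense in $u_0+\cR^\perp$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by the operators $K_U$. In Steps 1 to 3 we prove that
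\begin{equation}\label{eq:trans}
u\ne0\quad\text{and}\quad\langle Yu,z\rangle_X=0\ \text{ for all }Y\in\mathfrak g\qquad\Longrightarrow\qquad z\in\cR .
\end{equation}
Step 4 deduces the lemma.

\step{Step 1. A concentrated bracket.} Let $u,z\in X$, and let $x_0\in B_3$ be a Lebesgue point, in the $L^2$ sense, of $u$ and $Dz$. Put $\bar u=u(x_0)$ and $S=Dz(x_0)$. For a field $g$ supported in $B_1$ we write $g^\eps(x)=g((x-x_0)/\eps)$. Given $U_1,U_2\in\cV(B_1)$, let $K_i=K_{U_i^\eps}$ and $Y^\eps=[K_1,K_2]$, so that
\begin{equation}\label{eq:bracket}
\langle Y^\eps u,z\rangle_X=\langle K_2u,K_1^*z\rangle_X-\langle K_1u,K_2^*z\rangle_X .
\end{equation}
We claim that, as $\eps\to0$:
\begin{itemize}
\item[(a)] if $\bar u=0$, then $\langle Y^\eps u,z\rangle_X=o(\eps^4)$ for every choice of $U_1,U_2$;
\item[(b)] if $\bar u\neq0$ and $S\ne0$, then $\liminf\eps^{-4}|\langle Y^\eps u,z\rangle_X|>0$ for some choice of $U_1,U_2$.
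\end{itemize}

Replace $u$ by $\bar u$ and $Dz$ by $S$ on the support of $U_i^\eps$, and integrate by parts. Uniformly for $\|\phi\|_X\le1$, we get
\begin{equation}\label{eq:freeze}
\begin{aligned}
\langle K_iu,\phi\rangle_X&=-\frac1{2\eps}\int(\bar u\cdot\nabla U_i)^\eps\cdot\phi+o(\eps^{3/2}),\\
\langle K_i^*z,\phi\rangle_X&=\int(SU_i)^\eps\cdot\phi+o(\eps^{5/2}).
\end{aligned}
\end{equation}
In the second line we used $X\subset L^6$. The same embedding gives $|\int g^\eps\cdot\phi|\le C_g\eps^{5/2}$. This proves (a).

For (b), choose a unit vector $\xi$ such that $\bar u\cdot\xi\ne0$ and the quadratic form of $S$ does not vanish identically on $\xi^\perp$. This is possible because the first condition is dense, and the second is open and non-empty. There is then a unit vector $e\perp\xi$ with $Se=\mu e+\mu'\xi$ and $\mu\ne0$. Fix a non-zero $\chi\in C_c^\infty(B_1)$ and, for $N$ large, set
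\[
U=U_1+iU_2=\frac1{iN}\nabla\times\big(\chi e^{iN\xi\cdot y}\,e\times\xi\big)=\chi e^{iN\xi\cdot y}e+N^{-1}e^{iN\xi\cdot y}g_0 .
\]
Here and below, the fields $g_0,g_1,g_2$ are bounded in $C^1_c(B_1)$ uniformly in $N$. We have
\begin{align*}
\bar u\cdot\nabla U&=iN(\bar u\cdot\xi)U+e^{iN\xi\cdot y}g_1,\\
SU&=\mu U+\nabla\Big(\frac{\mu'}{iN}\chi e^{iN\xi\cdot y}\Big)+N^{-1}e^{iN\xi\cdot y}g_2 .
\end{align*}
The gradient does not contribute to~\eqref{eq:freeze}, since $\nabla\cdot\phi=0$. One integration by parts gives
\begin{equation}\label{eq:osc}
\Big|\int(e^{iN\xi\cdot y}g)^\eps\cdot\phi\Big|\le C\eps^{5/2}N^{-1}\|g\|_{C^1}\|\phi\|_X .
\end{equation}
Define $\Phi_i\in X$ by $\langle\Phi_i,\phi\rangle_X=\int U_i^\eps\cdot\phi$. Then
\[
c\,\eps^{5/2}N^{-1}\le\|\Phi_1\|_X+\|\Phi_2\|_X\le C\eps^{5/2}N^{-1}.
\]
The upper bound follows from~\eqref{eq:osc}. The lower bound follows by taking $\phi=U_i^\eps$, because $\int|U^\eps|^2\ge c\,\eps^3$ and $\|U_i^\eps\|_X\le CN\eps^{1/2}$.

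Put $\omega=N(\bar u\cdot\xi)/(2\eps)$. By~\eqref{eq:freeze} and~\eqref{eq:osc}, $K_1u=\omega\Phi_2$ and $K_2u=-\omega\Phi_1$, up to errors of norm $O(\eps^{3/2}N^{-1})+o(\eps^{3/2})$. Likewise $K_i^*z=\mu\Phi_i$, up to errors of norm $O(\eps^{5/2}N^{-2})+o(\eps^{5/2})$. The $O$ terms are uniform in $N$, and the $o$ terms refer to $\eps\to0$ with $N$ fixed. So~\eqref{eq:bracket} becomes
\[
\langle Y^\eps u,z\rangle_X=-\mu\omega\big(\|\Phi_1\|_X^2+\|\Phi_2\|_X^2\big)+O(\eps^4N^{-2})+o(\eps^4).
\]
The first term has modulus at least $c\,\eps^4N^{-1}$. Fixing $N$ large proves (b).

\step{Step 2. Iterated brackets.} Fix a countable subset of $\cV(B_3)$ which is dense for the uniform norm. A \emph{word} is a finite product $\pi=T_1\cdots T_n$, possibly empty, of the corresponding operators $K_U$. For $u\ne0$, let $E$ be the union over all words of the sets $\{\pi u\ne0\}$. It has positive measure. We show that
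\begin{equation}\label{eq:onE}
\langle Yu,z\rangle_X=0\ \text{ for all }Y\in\mathfrak g\qquad\Longrightarrow\qquad Dz=0\ \text{ a.e. in }E .
\end{equation}
Otherwise there is a point $x_0\in E$ with $Dz(x_0)\ne0$ which is a Lebesgue point of all the fields $\pi u$ and $D(\pi^*z)$. Let $\pi=T_1\cdots T_n$ be a shortest word with $(\pi u)(x_0)\ne0$. Choose $Y^\eps$ as in (b) for the pair $(\pi u,z)$. The element $[\cdots[[Y^\eps,T_1],T_2],\dots,T_n]$ of $\mathfrak g$ is the sum of $Y^\eps\pi$ and of terms $\pm\pi'Y^\eps\pi''$, where $\pi''$ is shorter than $\pi$. Since $(\pi''u)(x_0)=0$, (a) gives $\langle Y^\eps\pi''u,\pi'^*z\rangle_X=o(\eps^4)$. Hence $\langle Y^\eps\pi u,z\rangle_X=o(\eps^4)$, which contradicts (b).

\step{Step 3. The set $E$ has full measure.} Let $Z$ be the closed span of the fields $\pi u$. It contains $u$ and is invariant under every $K_U$. Its elements vanish a.e.\ outside $E$, and therefore so do their gradients. By~\eqref{eq:onE}, every $z\in Z^\perp$ has $Dz=0$ a.e.\ in $E$.

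Let $S$ be a symmetric trace-free matrix, and let $\phi$ be the orthogonal projection on $Z$ of the field $y\mapsto Sy$. By what precedes, $D\phi=\mathbf 1_ES$. Since $\sum_{i,j}\partial_i\partial_j(D\phi)_{ij}=\Delta(\nabla\cdot\phi)=0$, we obtain $S:\nabla^2\mathbf 1_E=0$ in the sense of distributions. As $S$ is arbitrary, the mixed second derivatives of $\mathbf 1_E$ vanish and the pure ones coincide. All third derivatives then vanish, for instance $\partial_1^3\mathbf 1_E=\partial_1\partial_2^2\mathbf 1_E=0$. So $\mathbf 1_E$ is a polynomial, and it must equal $1$. With~\eqref{eq:onE}, this proves~\eqref{eq:trans}.

\step{Step 4. Density of the orbit.} The closed affine space $\mathcal A=u_0+\cR^\perp$ contains $\cG u_0$. For $p\in\mathcal A$, let $d(p)=\inf_{g\in\cG}\|gu_0-p\|_X^2$. Suppose that $d(p)<\|p\|_X^2$, and take a minimizing sequence $u_k\in\cG u_0$ with $u_k\wk u$. Then $u\in\mathcal A$, and $u\ne0$ by weak lower semicontinuity.

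For $g\in\cG$ the operator $g-I$ is compact. Hence the function $u'\mapsto\|gu'-p\|_X^2-\|u'-p\|_X^2$ is sequentially weakly continuous. Since $\|gu_k-p\|_X^2\ge d(p)$, it follows that
\[
\|gu-p\|_X\ge\|u-p\|_X\qquad\text{for all $g$ in the norm closure of }\cG .
\]
This closure contains $e^{tY}$ for all $Y\in\mathfrak g$ and $t\in\R$, by the formulas
\[
e^{Y+Y'}=\lim_n\big(e^{Y/n}e^{Y'/n}\big)^n,\qquad e^{[Y,Y']}=\lim_n\big(e^{Y/n}e^{Y'/n}e^{-Y/n}e^{-Y'/n}\big)^{n^2}.
\]
Differentiating at $t=0$ gives $\langle Yu,u-p\rangle_X=0$. By~\eqref{eq:trans}, $u-p\in\cR\cap\cR^\perp$, that is, $u=p$.

Thus $u_k\wk p$, which implies $d(p')\le d(p)+\|p-p'\|_X^2$ for all $p'\in\mathcal A$. On the relatively open set $\{p:d(p)<\|p\|_X^2\}$ we therefore have $|d(p)-d(p')|\le\|p-p'\|_X^2$, so $d$ is locally constant there. It follows that $\{d=0\}\setminus\{0\}$ is open and closed in the connected set $\mathcal A\setminus\{0\}$. It contains $u_0$, so $d=0$ on $\mathcal A$.
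\end{proof}

\subsection{Transfer from one ball to the next}
Join a point of $\Om$ at distance $s_0\le1$ from the wall to a nearest point of $\Gamma$. For $0<s\le s_0$, this segment contains a point $x(s)$ with $\rho(x(s))=s$. Given $0<\theta\le1/16$, define
\[
x_n=x(s_n),\qquad\lambda_n=\lambda(s_n),\qquad r_n=\theta\min\big(s_n,\sqrt{\lambda_n}\big),\qquad s_{n+1}=s_n-r_n .
\]
Then $s_n$ decreases to $0$ and $s_{n+1}\ge s_n/2$. With $\Lambda=2C_h\geq2$, the ratios $\lambda_n/\lambda_{n+1}$ and $r_n/r_{n+1}$ lie in $[1,\Lambda]$. The failure of~\eqref{eq:Dini} enters only through
\begin{equation}\label{eq:sum}
\sum_n\frac{\lambda_n}{r_n}=\frac1{\theta^2}\sum_n\max\Big(\frac{h(s_n)}{s_n},1\Big)(s_n-s_{n+1})\le\frac C{\theta^2}\int_0^{s_0}\Big(\frac{h(s)}s+1\Big)ds<\infty .
\end{equation}

For a given $n$, we rescale fields by
\[
\tilde w(y)=\sqrt{\lambda_nr_n}\;w(x_n+r_ny),\qquad y\in B_L,\quad L=\frac1{2\theta},
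\]
and we write $[\tilde w]_E=\|\nabla\tilde w\|_{L^2(E)}+\|\tilde w\|_{L^6(E)}$ for $E\subset B_L$. On $x_n+r_nB_L$ we have $s_n/2<\rho<3s_n/2$, and therefore $\ell\simeq\lambda_n$. The following three facts hold with constants independent of $n$ and $\theta$.
\begin{itemize}
\item[(i)] $[\tilde w]_{B_L}\le C\|w\|_W$. This is Lemma~\ref{lem:korn}.
\item[(ii)] The contribution of the set $x_n+r_nE$ to $m(w,\vp)$, or to $\lambda_n(a+\at)(w,\vp)$, is at most $C[\tilde w]_E[\tilde\vp]_E$ in modulus. For the $L^2$ part of $m$, we use $r_n^2/\lambda_n\le\theta^2$ and $\|\tilde w\|_{L^2(E)}\le CL\|\tilde w\|_{L^6(E)}$.
\item[(iii)] The map $J_n:W\to X$, $J_nw=\tilde w|_{B_3}$, is bounded and has a bounded right inverse. Indeed, Bogovskii's lemma extends each $u\in X$ to a divergence-free field in $H^1_0(B_4)^3$, and (i), (ii) apply.
\end{itemize}
For $c_0>0$ we introduce the cones
\[
\cC_n=\big\{w\in W\setminus\{0\}:\|J_nw\|_{L^2(B_1)}\ge c_0\|w\|_W\big\}.
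\]
By (iii), they are non-empty if $c_0$ is small, independently of $n$ and $\theta$. Since $B(x_{n+1},r_{n+1})\subset B(x_n,2r_n)$,
\begin{equation}\label{eq:input}
w\in\cC_{n+1}\qquad\Longrightarrow\qquad\|J_nw\|_{L^2(B_2)}\ge c\,c_0\|w\|_W .
\end{equation}

A \emph{profile} is a smooth field $\bar U(\sigma,y)$, divergence-free in $y$, with compact support in $(0,1)\times B_3$. On a time interval $[t',t'+\theta\lambda_n]\subset[0,T]$ it defines the flow
\begin{equation}\label{eq:U}
U(t,x)=\frac1{\theta r_n}\bar U\Big(\frac{t-t'}{\theta\lambda_n},\frac{x-x_n}{r_n}\Big).
\end{equation}
In the variable $\sigma=(t-t')/(\theta\lambda_n)\in[0,1]$, equation~\eqref{eq:lin} reads
\begin{equation}\label{eq:resc}
\frac d{d\sigma}m(w,\vp)+\theta\lambda_n(a+\at)(w,\vp)=2b_0(\bar U,J_nw,J_n\vp)\qquad\text{for all }\vp\in V .
\end{equation}
The right-hand side is a bounded form on $W\times W$. So for each $w(0)\in W$ there is a unique solution in $C([0,1];W)\cap L^2(0,1;V)$, see~\cite{LM}, and
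\begin{equation}\label{eq:rescE}
\frac12\frac d{d\sigma}\|w\|_W^2+\theta\lambda_n\|w\|_V^2\le2b_0(\bar U,J_nw,J_nw)\le C\|\bar U\|_{L^\infty}\|w\|_W^2 .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $c_0$ be small enough. There are $\theta$ and a finite family of profiles with the following property. For every $n$, every interval $[t',t'+\theta\lambda_n]\subset[0,T]$ and every $w(0)\in\cC_{n+1}$, some profile of the family gives a solution of~\eqref{eq:resc} with
\[
w(1)\in\cC_n\qquad\text{and}\qquad\|w(1)\|_W\ge\Lambda\|w(0)\|_W .
\]
\end{lemma}

\begin{proof}
Let $(\bar U_i)_{i\ge1}$ be a sequence of profiles which is dense for the uniform norm. Suppose the statement is false. For each $k\ge16$, take $\theta=1/k$. There are then an index $n_k$, a time interval and a datum $w_k(0)\in\cC_{n_k+1}$ of norm $1$ for which all of $\bar U_1,\dots,\bar U_k$ fail. We write $J^k$ for the corresponding map $J_{n_k}$. In this proof, $C$ and $C_1$ do not depend on $k$ or $c_0$.

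\step{Step 1. The limit scalar product.} Let $(\cdot,\cdot)_1$ be the usual $H^1$ product on $X$. For $F\in X$, define $\psi_k\in W$ by
\[
m(\psi_k,\vp)=(F,J^k\vp)_1\quad\text{for all }\vp\in W,
\]
and put $G_kF=J^k\psi_k$. The operators $G_k$ are symmetric for $(\cdot,\cdot)_1$, and $C^{-1}\le G_k\le C$ by (iii). Along a subsequence they converge in the weak operator topology to an operator $G$ with the same bounds. We equip $X$ with
\[
\langle u,z\rangle_X=(G^{-1}u,z)_1 .
\]
We may also assume that $J^kw_k(0)\wk u_0$ in $X$. Then $\|u_0\|_X\le C$, and $u_0\ne0$ by~\eqref{eq:input} and Rellich's theorem.

\step{Step 2. Choice of a profile.} Let $\zeta$ be the projection on $\cR^\perp$ of the field $(y_1,-y_2,0)$. Then $\|\zeta\|_X\le C$. Moreover $\|\zeta\|_{L^2(B_1)}\ge\gamma$, where $\gamma>0$ is the distance in $L^2(B_1)$ from this field to $\cR$. Let $M$ be a large number. By Lemma~\ref{lem:control}, there is a control $\bar U$, piecewise constant in $\sigma$, such that the solution of
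\begin{equation}\label{eq:model}
\frac{du}{d\sigma}=2K_{\bar U(\sigma)}u,\qquad u(0)=u_0,
\end{equation}
satisfies $\|u(1)-u_0-M\zeta\|_X<1$. The solution depends continuously on $\bar U$ in $L^1(0,1;L^\infty)$. We may therefore take $\bar U=\bar U_i$ for some $i$, which is now fixed. For $M$ large,
\begin{equation}\label{eq:target}
\|u(1)\|_{L^2(B_1)}\ge\gamma M/2,\qquad1+\|u(1)\|_X^2\le C_1^2M^2 .
\end{equation}
Let $w_k$ solve~\eqref{eq:resc} with this profile, and put $u_k=J^kw_k$. By~\eqref{eq:rescE}, $w_k(\sigma)$ is bounded in $W$, uniformly in $k$ and $\sigma$.

\step{Step 3. Localization of the test functions.} Fix $F\in X$. The field $\psi_k$ need not belong to $V$, so we cut it off. By (i), $[\tilde\psi_k]_{B_L}$ is bounded, while $L=k/2\to\infty$. Hence among the dyadic annuli $E=B_{2R}\setminus\overline{B_R}$ with $4\le R\le L/2$, there is one for which $\eta_k:=[\tilde\psi_k]_E\to0$.

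Multiply $\tilde\psi_k$ by a cut-off function which equals $1$ on $B_R$, vanishes outside $B_{2R}$ and has gradient $O(1/R)$. The divergence of the product has zero mean on $E$, and its $L^2$ norm is at most $C\eta_k$. We remove it by Bogovskii's lemma on $E$. This gives $\psi_k'\in V$ with
\[
\tilde\psi_k'=\tilde\psi_k\ \text{ on }B_R,\qquad\psi'_k=0\ \text{ outside }x_{n_k}+r_{n_k}B_{2R},\qquad[\tilde\psi_k']_E\le C\eta_k .
\]
The difference $\psi_k''=\psi_k-\psi_k'$ satisfies $J^k\psi_k''=0$, so $m(\psi_k,\psi_k'')=0$. The fields $\psi_k'$ and $\psi_k''$ overlap only on the annulus, and (ii) yields
\[
\|\psi_k''\|_W^2=-m(\psi_k',\psi_k'')\le C\eta_k^2 .
\]

\step{Step 4. Passing to the limit.} Take $\vp=\psi_k'$ in~\eqref{eq:resc}. By (i) and (ii), the viscous term is $O(\theta)$. By Step~3, $m(w_k,\psi_k')=(u_k,F)_1+o(1)$ and $J^k\psi'_k=G_kF$. Hence, uniformly in $\sigma$,
\[
(u_k(\sigma)-u_k(0),F)_1=2\int_0^\sigma b_0(\bar U,u_k,G_kF)\,d\sigma'+o(1).
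\]
By Ascoli's theorem and a diagonal argument in $F$, a subsequence of $u_k(\sigma)$ converges for every $\sigma$, weakly in $X$ and strongly in $L^2(B_3)$. Since $G_kF\wk GF$, we can pass to the limit in the integral. Writing $z=GF$, we see that the limit is the solution $u$ of~\eqref{eq:model}. Passing to the limit in the first inequality of~\eqref{eq:rescE} in the same way, we find
\[
\limsup_k\|w_k(1)\|_W^2\le1+4\int_0^1b_0(\bar U,u,u)\,d\sigma=1+\|u(1)\|_X^2-\|u_0\|_X^2 .
\]
By~\eqref{eq:target}, for large $k$,
\[
\|w_k(1)\|_W\le2C_1M,\qquad\|J^kw_k(1)\|_{L^2(B_1)}\ge\gamma M/4 .
\]
So $w_k(1)\in\cC_{n_k}$ if $c_0\le\gamma/(8C_1)$. By (i), we also have $\|w_k(1)\|_W\ge\gamma M/C\ge\Lambda$ if $M$ was chosen large enough. Thus $\bar U_i$ does not fail for large $k$, a contradiction.
\end{proof}

\subsection{Application to the generalized Navier-Stokes-Voigt equations}

\begin{theorem}\label{thm:non}
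Assume~\eqref{eq:lower}, \eqref{eq:upper} and $\int_0^1h(r)\,dr/r<\infty$. For all $T,\eps>0$ there is a force with $\|f\|_{L^2(0,T;V')}<\eps$ for which~\eqref{eq:NSV}, with $v_0=0$, has two different weak solutions. Both belong to $C([0,T];W)\cap L^4((0,T)\times\Om)^3$ and satisfy the energy equality~\eqref{eq:energy}.
\end{theorem}

\begin{proof}
Fix $c_0$, $\theta$ and the profiles given by Lemma~\ref{lem:transfer}. Constants may now depend on them. Put $t_n=\theta\sum_{k\ge n}\lambda_k$, which is finite by~\eqref{eq:sum}, and $I_n=[t_{n+1},t_n]$. Let $n_0$ be so large that $t_{n_0}<T$.

\step{Step 1. A solution of the linearized equation starting from zero.} For $N>n_0$, start at time $t_N$ from any element of $\cC_N$. Apply Lemma~\ref{lem:transfer} successively on $I_{N-1},\dots,I_{n_0}$. After multiplication by a constant, we obtain a solution $w^N$ of~\eqref{eq:lin} on $[t_N,t_{n_0}]$ with
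\[
w^N(t_{n_0})\in\cC_{n_0},\qquad\|w^N(t_{n_0})\|_W=1,\qquad\|w^N(t_n)\|_W\le\Lambda^{n_0-n}\quad(n_0\le n\le N).
\]
The family of profiles is finite. Along a diagonal subsequence we may thus assume that, for each $n$, the profile used on $I_n$ is eventually independent of $N$, and that $w^N(t_n)$ converges weakly in $W$. These profiles define $U$ on $(0,t_{n_0}]$ through~\eqref{eq:U}, and we set $U=0$ afterwards.

The solution operator on each $I_n$ is linear and bounded. So the weak limits are the values at the times $t_n$ of a solution $w$ of~\eqref{eq:lin} on $(0,t_{n_0}]$, which we continue up to $T$. By Rellich's theorem $\|J_{n_0}w(t_{n_0})\|_{L^2(B_1)}\ge c_0$, so $w\ne0$. From~\eqref{eq:rescE} and~\eqref{eq:resc}, with constants which may depend on $n_0$,
\begin{gather*}
\sup_{I_n}\|w\|_W^2+\int_{I_n}\|w\|_V^2\,dt\le C\Lambda^{-2n},\\
\int_{I_n}\|\cB(U,w)\|_W^2\,dt\le C\lambda_n^{-1}\Lambda^{-2n}\le C\Lambda^{-n}.
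\end{gather*}
Hence $w(t)\to0$ in $W$ as $t\to0$, and $w_t+Aw=2\cB(U,w)-\At w\in L^2(0,T;W)$. By~\eqref{eq:maxreg}, $w\in C([0,T];V)$.

\step{Step 2. Estimates for the background flow.} The flow $U$ is smooth for $t>0$. On $I_n$, formula~\eqref{eq:U} gives
\[
\|U\|_V^2+\|U\|_{L^4}^4\le C/r_n,\qquad\|U\|_W^2\le C\lambda_n/r_n .
\]
For $\vp\in V$, using $r_n^2\le\lambda_n$, we also have
\[
|m(U_t,\vp)|\le\|U_t\|_{L^{6/5}}\|\vp\|_{L^6}+C\lambda_n\|\nabla U_t\|_{L^2}\|\vp\|_V\le Cr_n^{-1/2}\|\vp\|_V .
\]
The interval $I_n$ has length $\theta\lambda_n$. By~\eqref{eq:sum}, $U$ belongs to $L^2(0,T;V)$ and to $L^4((0,T)\times\Om)^3$, and $U(t)\to0$ in $W$ as $t\to0$. By~\eqref{eq:basic}, the residual $f_U=U_t+AU+\At U-\cB(U,U)$ satisfies
\[
\|f_U\|_{L^2(0,T;V')}^2\le C\sum_{n\ge n_0}\frac{\lambda_n}{r_n},
\]
where $C$ does not depend on $n_0$. We choose $n_0$ so that the norm of $f_U$ is less than $\eps/2$.

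\step{Step 3. Golovkin's trick.} For $\delta>0$ set
\[
v_\pm=U\pm\delta w,\qquad f=f_U-\delta^2\cB(w,w).
\]
Since $\cB$ is bilinear and symmetric and $w$ solves~\eqref{eq:lin}, both $v_+$ and $v_-$ solve~\eqref{eq:abs} with this force and with zero initial value. They differ because $w\ne0$. As $\cB(w,w)$ is bounded in $V'$, the norm of $f$ is less than $\eps$ for $\delta$ small. Finally, $v_\pm\in L^4((0,T)\times\Om)^3$, so $\partial_tv_\pm\in L^2(0,T;V')$ by~\eqref{eq:basic}. We may therefore test~\eqref{eq:abs} with $v_\pm$, which gives~\eqref{eq:energy} and continuity in $W$.
\end{proof}

Theorems~\ref{thm:weak} and~\ref{thm:non} together give the criterion announced in the introduction.

\begin{corollary}
Assume~\eqref{eq:lower} and~\eqref{eq:upper}. Weak solutions of~\eqref{eq:NSV} are unique for all $v_0\in W$ and $f\in L^2(0,T;V')$ if and only if $\int_0^1h(r)\,dr/r=\infty$. The same criterion holds within the class of weak solutions which satisfy the energy equality.
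\end{corollary}

\begin{remark}
The criterion concerns the energy class. The force in Theorem~\ref{thm:non} is singular at $t=0$, and it lies in $L^2(0,T;V')$ rather than in the smaller space of Theorem~\ref{thm:reg}. When~\eqref{eq:Dini} fails, we do not know whether solutions with $v_0\in V$ and $f\in L^2(0,T;W')$ can blow up, nor whether uniqueness can fail with $f=0$. For the Navier-Stokes equations, blow-up with a smooth force and non-uniqueness without force are the subject of recent work; see~\cite{LR,HQSZ} and the references there. Those singularities sit at points inside the fluid, where the Voigt term does not degenerate, so the constructions do not apply directly to~\eqref{eq:NSV}.
\end{remark}

\end{document}
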